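# Extending the discovery reach for a vectorlike top partner decaying to a gluophilic singlet boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vectorlike top partner can evade the standard searches by decaying to a top quark and a singlet scalar or pseudoscalar $\Phi$ that decays to gluons. Bhardwaj *et al.* [2204.09005] found that the HL-LHC could discover it up to about $1.4$ TeV for $M_\Phi\le550$ GeV. We extend this reach with the rare pairs in which one $\Phi$ decays to photons, at a rate fixed by the gauge charges of the top partner. We take the background from recent ATLAS data and bound the signal analytically, using two kinematic inequalities that hold for any parton densities and any decay chain. For a selection efficiency of $40\%$, the diphoton channel alone gives a local $5\sigma$ signal up to $1.42$, $1.47$ and $1.52$ TeV for $M_\Phi=350$, $550$ and $1000$ GeV. Together with the digluon channel, it reaches $1.48$–$1.55$ TeV for $M_\Phi=250$–$550$ GeV. The luminosity needed to discover a $1.4$ TeV partner falls from $3$ ab$^{-1}$ to $1.1$–$1.8$ ab$^{-1}$.

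## I. Introduction

Composite-Higgs and related models often contain both a vectorlike top partner $T$ and a lighter spinless singlet $\Phi$. If $T\to t\Phi$ dominates, the limits from the $bW$, $tZ$ and $th$ modes weaken considerably. The hardest case is the one where $\Phi$ decays mostly to gluons, which occurs over much of the parameter space of the singlet $T$ model [1].

Bhardwaj, Bhide, Mandal, Mitra and Neeraj [2] studied this case in the $(tgg)(\bar tgg)$ final state with a boosted decision tree (BDT). For $3$ ab$^{-1}$ at the $14$ TeV high-luminosity LHC (HL-LHC), their $5\sigma$ and $2\sigma$ contours lie near $1.4$ and $1.7$ TeV. These contours depend little on $M_\Phi$ in the range they scanned, $150$–$550$ GeV. To our knowledge, this is still the best projection for this scenario. The follow-up study in Ref. [3] concerns the bottom partner.

The use of photons is not new. Benbrik *et al.* [4] designed a search for $T\to t\Phi\to t\gamma\gamma$. Wang, Wu and Zhang [5] considered per-mille diphoton branching ratios (BRs), requiring two leptons in pair production, and found an exclusion reach at the TeV scale. Reference [1] also made a diphoton projection and found it limited by the small BR. On the other hand, Alhazmi *et al.* [6] showed that the rare $T\to t\gamma$ decay can be a better probe than $T\to tg$. This year, ATLAS [7] and CMS [8] searched for $T\to t\Phi\to t\gamma\gamma$ in Run 2 data. The ATLAS limit of $1.62$ TeV applies to a different model, with two top partners and bosons that decay to electroweak or $t\bar t$ final states.

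The ATLAS event counts make it possible to assess the gluophilic case without simulating the background. We consider

$$pp\to T\bar T\to(t\,\gamma\gamma)+X,\tag{1}$$

where $X$ is any decay of the second partner. We show that this channel is about as sensitive as the BDT at $M_\Phi=350$ GeV and more sensitive above it. The two channels are independent, so they can be combined.

No events are generated for this paper. We derive a lower bound on the expected significance in closed form. Its numerical value is a projection that depends on the detector and background inputs stated in Secs. III A and III B.

Section II gives the rates, Sec. III contains the analysis and the reach, and Sec. IV concludes. The two kinematic inequalities are proved in the Appendices.

## II. The singlet $T$ model

We use the model of Refs. [1,2], with $T\equiv(\mathbf 3,\mathbf 1,2/3)$ and

$$\mathcal L\supset-\lambda^a_\Phi\,\Phi\,\bar T_L\Gamma T_R-\lambda^b_\Phi\,\Phi\,\bar T_L\Gamma t_R+\text{h.c.},\tag{2}$$

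where $\Gamma=1$ for a scalar and $i\gamma_5$ for a pseudoscalar. The heavy mass eigenstate is $t_2$. We write $M$ for its mass, $\beta_{t\Phi}=\mathrm{BR}(t_2\to t\Phi)$ and $B_{gg}=\mathrm{BR}(\Phi\to gg)$. As in Ref. [2], both new particles are narrow and $\Phi$ does not mix with the Higgs boson.

**The diphoton rate:** Only colour triplets of charge $Q=2/3$ run in the $\Phi gg$ and $\Phi\gamma\gamma$ loops. Photons and gluons both couple diagonally in the mass basis, so the two one-loop amplitudes contain the same sum over $t$ and $t_2$. The couplings and mixing angles therefore cancel in the ratio

$$R_\gamma\equiv\frac{\Gamma_{\gamma\gamma}}{\Gamma_{gg}}=\frac{\alpha^2(N_cQ^2)^2}{2\alpha_s^2}\frac{K_\gamma}{K_g}=\frac{8\alpha^2}{9\alpha_s^2}\frac{K_\gamma}{K_g}.\tag{3}$$

The QCD corrections $K_{g,\gamma}$ reduce the signal, so we include them. For a scalar coupled through a heavy quark [9,10],

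$$K_g\simeq1+17.9\,\frac{\alpha_s(M_\Phi)}{\pi}+157\,\frac{\alpha_s^2(M_\Phi)}{\pi^2},\qquad K_\gamma=\Big(1-\frac{\alpha_s(M)}\pi\Big)^2\simeq0.946 .$$

For $M_\Phi=\{250,350,550,1000\}$ GeV, we take $\alpha=1/137$ and $\alpha_s=\{0.102,0.098,0.093,0.087\}$. Rounding down, we obtain

$$R_\gamma=\{2.4,\ 2.7,\ 3.1,\ 3.6\}\times10^{-3}.\tag{4}$$

The pseudoscalar values are a few per cent larger, and we use Eq. (4) for both cases.

**The production rate:** At $13$ TeV, the NNLO+NNLL pair-production cross sections for $M=1.2,1.3,\dots,1.8$ TeV are [11]

$$\sigma_{13}=11.8,\ 6.4,\ 3.5,\ 2.0,\ 1.15,\ 0.67,\ 0.39\ \text{fb}.\tag{5}$$

We interpolate $\ln\sigma_{13}$ linearly.

If all masses, cuts and the beam energy are multiplied by $14/13$, a cross section is multiplied by $(13/14)^2$, up to scaling violations. The logarithmic derivative of $\alpha_s^2$ with respect to the scale is $-0.19$, and we allow $-0.25$ for each parton density. This gives a further factor $(14/13)^{-0.69}=0.95$. At $14$ TeV we thus use

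$$\sigma(M)=0.82\,\sigma_{13}(13M/14).\tag{6}$$

The successive drops in $\ln\sigma_{13}$ in Eq. (5) are $0.61,0.60,0.56,0.55,0.54,0.54$. It follows that, for $1.29\le M\le1.78$ TeV,

$$\sigma(\gamma_0M)/\sigma(M)\ge e^{-9(\gamma_0-1)},\qquad1\le\gamma_0\le1.25.\tag{7}$$

For $M\le1.55$ TeV, this uses only tabulated values. For larger $M$, we continue the last slope.

## III. Collider Analysis

### A. Pair production: Signal topology and selection criteria

We adopt the ATLAS selection [7], with every dimensionful threshold multiplied by $14/13$:

1. *At least two isolated photons* with $E_T>41$ GeV.
2. *A diphoton mass* $m_{\gamma\gamma}>m_0=161.5$ GeV.
3. *At least one $b$-tagged jet.*

The discriminating variables are $m_{\gamma\gamma}$ and $S_T$. The latter is the scalar sum of the transverse momenta of the jets, leptons and photons, plus the missing transverse momentum. We make three assumptions about the signal.

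**Efficiency:** We take the efficiency of the above selection to be $\epsilon=0.40$. ATLAS reports efficiencies of up to about $50\%$ within its photon fiducial volume. It also finds that its limits carry over to any decay of the second boson with at most one photon.

To estimate the fiducial acceptance, consider a $1.4$ TeV parent at rest and $M_\Phi=350$ GeV. Each photon is isotropic, with energy uniform between $(E_\Phi\mp|\mathbf p_\Phi|)/2$. It fails $|\eta|<2.37$ with probability $1.7\%$ and the $E_T$ cut with probability $3.2\%$. The acceptance is therefore about $0.9$ ($0.84$ for $M_\Phi=250$ GeV). These numbers motivate our choice of $\epsilon$ but do not derive it, and we lower it in Sec. III F.

**Line shape:** The Gaussian core of the ATLAS peak has a width that grows linearly from $1.8$ GeV at $M_\Phi=200$ GeV to $10.2$ GeV at $1200$ GeV. Hence

$$\sigma_m=0.12\ \text{GeV}+0.0084\,M_\Phi .$$

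We assign $95\%$ of the signal to this Gaussian and discard the rest.

**Kinematics:** We use leading-order kinematics with a mass-independent $K$-factor, as in Ref. [2]. We identify $S_T$ with the scalar sum over the massless final decay products, and assume that the selection does not soften its spectrum. We neglect initial-state radiation, which raises $S_T$. We also neglect jet merging and cancellations between neutrinos, which lower it.

### B. Background processes

The measured yields in Table I include every background, in particular misidentified photons and mistagged jets.

**Table I.** Diphoton events with a $b$-tagged jet in $140$ fb$^{-1}$ at $13$ TeV, summed from Table 1 of Ref. [7]. The last row is the power-law index between each threshold and the previous one.

| $S_T$ threshold (TeV) | 0.7 | 0.9 | 1.1 | 1.4 | 2.0 |
|---|---|---|---|---|---|
| Events above threshold | 1423 | 638 | 326 | 130 | 26 |
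| Index | – | 3.2 | 3.3 | 3.8 | 4.5 |

**The $S_T$ spectrum:** We use the power law through the last two points. The spectrum steepens with $S_T$, so this should overestimate the far tail. With Run 2 detector performance, the $26$ events become $26\times(3000/140)\times(13/14)^2=480$ at the HL-LHC. Thus

$$N(S_T>S)=480\left(\frac{2.154\ \text{TeV}}{S}\right)^{4.5},\qquad S\ge1.51\ \text{TeV}.\tag{8}$$

**The mass spectrum:** ATLAS describes $m_{\gamma\gamma}$ by a falling exponential in every $S_T$ region, and we assume this form. Its slope is not needed. The function $\tau^{-1}e^{-d/\tau}$ is largest at $\tau=d$, so the normalised spectrum obeys

$$f(m_{\gamma\gamma}\,|\,S_T)\le\frac1{e\,(m_{\gamma\gamma}-m_0)}.\tag{9}$$

This bound holds however the slope varies with $S_T$. It also holds for any positive mixture of exponentials, which includes falling power laws.

### C. Weighted analysis

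We do not know the full signal distribution, so we bound the significance in terms of averages that we can control.

**A bound on the significance:** Let $s$ and $b$ be the signal and background densities in the $(S_T,m_{\gamma\gamma})$ plane. The Asimov discovery significance [12] is

$$\mathcal Z^2=2\int\big[(s+b)\ln(1+s/b)-s\big].$$

For any weight $0\le w\le1$, define

$$N_S=\int w\,s,\qquad N_B=\int w^2\,b.$$

The integrand of $\mathcal Z^2/2$ equals $\max_q\,[\,sq-b(e^q-1-q)\,]$. Choose $q=Ww$ with a constant $W\ge0$. Comparing power series gives $e^{Ww}-1-Ww\le w^2(e^W-1-W)$, so

$$\mathcal Z^2\ge2\big[WN_S-N_B(e^W-1-W)\big].$$

Maximising over $W$, we find

$$\mathcal Z^2\ge\mathcal Z_{\gamma\gamma}^2\equiv2\Big[(N_S+N_B)\ln\Big(1+\frac{N_S}{N_B}\Big)-N_S\Big].\tag{10}$$

These steps are standard: they are the variational form of the relative entropy and the estimate behind Bennett's inequality [13].

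For exclusion, the integrand is $s-b\ln(1+s/b)=\max_{0\le q<1}\{sq+b[q+\ln(1-q)]\}$. The same steps give

$$\mathcal Z^2_{\rm excl}\ge2\big[N_S-N_B\ln(1+N_S/N_B)\big].\tag{11}$$

Both bounds increase with $N_S$ and decrease with $N_B$. We may therefore insert a lower bound on $N_S$ and an upper bound on $N_B$.

**Choice of the weight:** Let $y=S_T/M$, $x=(m_{\gamma\gamma}-M_\Phi)/\sigma_m$ and $(a)_+=\max(a,0)$. We take $w=w_Sw_m$, with

$$w_S=\big(1-(2.2-y)_+^2\big)_+,\qquad w_m=(1-x^2/4)_+.\tag{12}$$

The first factor rises from $0$ at $S_T=1.2M$ to $1$ at $S_T=2.2M$.

**The weighted background:** The mass integral is $\int w_m^2\,dx=32/15$. The variation of Eq. (9) across the window changes it by less than $0.1\%$ for $M_\Phi\ge250$ GeV. After an integration by parts, the $S_T$ integral is

$$\int_{1.2}^{2.2}\frac{dw_S^2}{dy}\,y^{-4.5}dy=4\int_{1.2}^{2.2}\frac{y^3-6.6y^2+13.52y-8.448}{y^{4.5}}\,dy=0.125 .$$

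Equations (8) and (9) then give

$$N_B\le47.2\,\frac{\sigma_m}{M_\Phi-m_0}\left(\frac{2.154\ \text{TeV}}M\right)^{4.5}.\tag{13}$$

**The weighted signal:** The Gaussian average of $w_m$ is $0.770$. With the core fraction, $\langle w_m\rangle\ge0.73$.

At leading order, the two partners share the transverse boost $\gamma=\sqrt{1+p_T^2/M^2}$. Appendix A shows that, for any parton densities,

$$P(\gamma>\gamma_0)\ge\frac12\Big(1+\frac1{\gamma_0^2}\Big)\frac{\sigma(\gamma_0M)}{\sigma(M)}.\tag{14}$$

Appendix B shows that, at fixed $\gamma$ and for any decay chains and spin correlations,

$$\mu\equiv\langle y\rangle\ge\frac\pi8\Big(5\gamma-\frac1\gamma\Big),\qquad\frac{\mathrm{Var}\,y}{\mu^2}\le v\equiv\frac{16}{3\pi^2}-\frac12=0.0404.\tag{15}$$

We now combine these results. Put $\mu_1=2.2/(1+v)=2.115$ and $\mu'=\min(\mu,\mu_1)$. Since $y\ge y\mu'/\mu$, we have at fixed $\gamma$

$$\begin{aligned}\big\langle(2.2-y)_+^2\big\rangle&\le\big\langle(2.2-y\mu'/\mu)^2\big\rangle\le(2.2-\mu')^2+v\mu'^2\\&=\frac{2.2^2\,v}{1+v}+(1+v)(\mu_1-\mu)_+^2 .\end{aligned}\tag{16}$$

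The lower bound on $\mu$ in Eq. (15) is concave and increasing. It runs from $\pi/2$ at $\gamma=1$ to $2.140>\mu_1$ at $\gamma=1.25$. Bounding it by its chord gives $(\mu_1-\mu)_+\le(c-Y)_+$, where $Y=2.27(\gamma-1)$ and $c=\mu_1-\pi/2=0.544$.

Next, $\tfrac12(1+\gamma_0^{-2})\ge1/\gamma_0\ge e^{-(\gamma_0-1)}$. Equations (7) and (14) therefore imply $P(Y>Y_0)\ge e^{-Y_0/a}$ for $0\le Y_0\le c$, with $a=0.227$. Hence

$$\begin{aligned}\big\langle(c-Y)_+^2\big\rangle&=\int_0^c2(c-Y_0)\,P(Y\le Y_0)\,dY_0\\&\le c^2-2ac+2a^2(1-e^{-c/a})<0.143 .\end{aligned}$$

Averaging Eq. (16) over $\gamma$, we obtain

$$\langle w_S\rangle\ge1-0.188-0.149>0.66.\tag{17}$$

Either partner can supply the photons. Up to terms of relative order $R_\gamma$, the weighted yield for $\mathcal L=3$ ab$^{-1}$ is

$$N_S\ge2\beta_{t\Phi}B_{gg}R_\gamma\,\sigma\mathcal L\,\epsilon\times0.73\times0.66=1156\,\beta_{t\Phi}B_{gg}R_\gamma\,\frac{\sigma}{\text{fb}}\,\frac{\epsilon}{0.40}.\tag{18}$$

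### D. Results

We first set $\beta_{t\Phi}=1$ and $B_{gg}\simeq1$, as in Ref. [2]. Table II follows from Eqs. (10), (13) and (18).

**Table II.** Values of $(N_S,\ N_B,\ \mathcal Z_{\gamma\gamma})$ for $3$ ab$^{-1}$ at $14$ TeV.

| $M$ (TeV) | $\sigma$ (fb) | $M_\Phi=250$ GeV | $350$ GeV | $550$ GeV | $1000$ GeV |
|---|---|---|---|---|---|
| 1.292 | 9.68 | 26.9, 11.8, **6.2** | 30.2, 7.6, **7.8** | 34.7, 5.7, **9.4** | 40.3, 4.8, **11.0** |
| 1.400 | 5.25 | 14.6, 8.2, **4.2** | 16.4, 5.3, **5.3** | 18.8, 4.0, **6.5** | 21.8, 3.3, **7.6** |
| 1.508 | 2.87 | 8.0, 5.9, **2.8** | 9.0, 3.8, **3.6** | 10.3, 2.9, **4.4** | 11.9, 2.4, **5.2** |
| 1.615 | 1.64 | 4.6, 4.3, **1.9** | 5.1, 2.8, **2.5** | 5.9, 2.1, **3.1** | 6.8, 1.8, **3.7** |
| 1.723 | 0.94 | 2.6, 3.2, **1.3** | 2.9, 2.1, **1.7** | 3.4, 1.6, **2.1** | 3.9, 1.3, **2.6** |

The sensitivity grows with $M_\Phi$ because $R_\gamma$ rises and the bound in Eq. (13) falls. The analysis does not require a boosted $\Phi$, so it also covers singlets too heavy to form fatjets.

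A veto on isolated photon pairs makes the sample of Ref. [2] disjoint from ours, at negligible cost to its four-gluon signal. The squared Asimov significances then add. The statistic used in Ref. [2], $N_S/\sqrt{N_S+N_B}$, never exceeds the Asimov value for either discovery or exclusion. We therefore use

$$\mathcal Z^2_{\rm comb}=\mathcal Z_{\gamma\gamma}^2+\mathcal Z_{\rm BDT}^2,\qquad\mathcal Z_{\rm BDT}\simeq5\,(2/5)^{(M-1.4\,\text{TeV})/0.3\,\text{TeV}}.\tag{19}$$

The second relation interpolates between the two contours quoted in Ref. [2], and the combined numbers inherit their limited precision. We set $\mathcal Z_{\rm BDT}=0$ for $M_\Phi>550$ GeV. Table III gives the resulting reach.

**Table III.** Discovery prospects at the HL-LHC. Reaches are in TeV and refer to a local $5\sigma$ unless stated otherwise. The last two rows are explained in Sec. III F.

| $M_\Phi$ (GeV) | 250 | 350 | 550 | 1000 |
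|---|---|---|---|---|
| Reach of Ref. [2] | ≈1.4 | ≈1.4 | ≈1.4 | not studied |
| Diphoton reach | 1.35 | 1.42 | 1.47 | 1.52 |
| **Combined reach** | **1.48** | **1.51** | **1.55** | **1.52** |
| $\mathcal Z_{\rm comb}$ at $1.4$ TeV | 6.5 | 7.3 | 8.2 | 7.6 |
| Luminosity for $5\sigma$ at $1.4$ TeV (ab$^{-1}$) | 1.8 | 1.4 | 1.1 | 1.3 |
| Combined reach, $\epsilon=0.30$ and $N_B$ doubled | 1.43 | 1.45 | 1.48 | 1.40 |
| Combined reach for $\mathcal Z=6$ | 1.42 | 1.46 | 1.49 | 1.47 |

The exclusion power also improves. At $M=1.7$ TeV, where the BDT gives $2\sigma$, Eq. (11) gives $1.3$, $1.6$ and $1.9$ for $M_\Phi=250$, $350$ and $550$ GeV. The combined values are $2.4\sigma$, $2.6\sigma$ and $2.8\sigma$.

### E. Inclusive signal

Equation (15) holds whatever the second partner decays to. If $\epsilon$ is unchanged, Eq. (18) therefore includes events in which it decays to $bW$, $tZ$, $th$ or $t\Phi(\to t\bar t)$, all of which contain a $b$ quark. The signal is thus linear in $\beta_{t\Phi}B_{gg}$, whereas the four-gluon signal is quadratic.

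For example, take $M=1.4$ TeV and $\beta_{t\Phi}B_{gg}=0.6$. The exclusive BDT significance falls to about $1.8$, while $\mathcal Z_{\gamma\gamma}=2.7$, $3.5$ and $4.3$ for $M_\Phi=250$, $350$ and $550$ GeV. Reference [2] recovers part of its loss by adding mixed decays. It gives those results only as contours, so we do not combine with them.

At $M=1.29$ TeV, the diphoton channel alone reaches $5\sigma$ for $\beta_{t\Phi}B_{gg}$ above $0.78$, $0.58$, $0.45$ and $0.36$ at the four values of $M_\Phi$. For small $\beta_{t\Phi}$, the limits from the standard decay modes must be imposed separately.

### F. Dependence on the inputs

**Efficiency and background:** The $26$ events carry a $20\%$ statistical error. We can also avoid extrapolating Eq. (8) by giving $w_S=1$ to every background event above $2.154$ TeV. At $M=1.5$ TeV, this multiplies $N_B$ by $1.7$. To cover both effects, we double $N_B$, and at the same time we lower $\epsilon$ to $0.30$. Table III shows that about half of the gain in mass survives.

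**Systematic errors:** The significances are statistical only, as in Ref. [2]. Near the diphoton discovery boundary, $N_S/N_B\gtrsim2$, and the mass sidebands contain hundreds of events. The background normalisation in the eventual search should therefore have little effect.

**Trials factor:** A scan for a narrow peak has a larger look-elsewhere effect than the BDT analysis. The range $250$–$1000$ GeV spans about $160$ resolution widths. A trials factor of $300$ raises the required local significance from $5$ to $6$. The last row of Table III applies this penalty to our nominal result alone, and the reach still exceeds $1.4$ TeV.

## IV. Summary and Conclusions

In the singlet $T$ model, the loop that gives $\Phi\to gg$ also gives $\Phi\to\gamma\gamma$ at a fixed relative rate of about $0.3\%$. We have derived a closed-form lower bound, Eqs. (10), (13) and (18), on the expected significance of this decay in top-partner pair production. With the background measured by ATLAS, adding this channel moves the HL-LHC discovery reach from about $1.4$ TeV to $1.48$–$1.55$ TeV for $M_\Phi=250$–$550$ GeV. At $1.4$ TeV, the gain equals a factor of $1.7$–$2.7$ in luminosity. The channel also covers heavier singlets, reaching $1.52$ TeV for $M_\Phi=1$ TeV.

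These numbers assume Run 2 detector performance and an efficiency inferred from the ATLAS search, which a detector simulation should confirm. We claim no improvement for $M_\Phi<250$ GeV, where Eq. (9) becomes weak. We have not used the diphoton transverse momentum, top tagging or the second $\Phi$ resonance, so a dedicated search may do better. Equations (14) and (15) apply to any narrow spin-$1/2$ colour triplet pair-produced through its QCD gauge coupling, and can be used to recast other searches based on $S_T$.

## Appendix A: The transverse boost

Let $m_\perp^2=M^2+p_T^2$ and $r=M^2/m_\perp^2$. Let $y_{1,2}$ be the rapidities of the two partners, and put $C=\cosh(y_1-y_2)\ge1$. At leading order [14],

$$\frac{d\sigma}{dy_1dy_2dm_\perp^2}=\frac{\pi\alpha_s^2}{\hat s^2(1+C)}\Big[\frac49L_{q\bar q}\,(C+r)+\frac{8C-1}{24}L_{gg}\,(C+2r-2r^2)\Big].\tag{A1}$$

Here $\hat s=2m_\perp^2(1+C)$. The factors $L_{ij}\ge0$ are sums of $x_1f_i(x_1)\,x_2f_j(x_2)$, with $x_{1,2}=m_\perp(e^{\pm y_1}+e^{\pm y_2})/\sqrt s$. We choose the renormalisation and factorisation scales proportional to $m_\perp$. At fixed $(y_1,y_2,m_\perp)$, the quark mass then enters only through $r$.

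Compare the masses $\gamma_0M$ and $M$ at a point with $m_\perp>\gamma_0M$. If $r\le1$ is the value for the heavier quark, the value for the lighter one is $\xi r$, where $\xi=\gamma_0^{-2}$. For the $q\bar q$ term,

$$2(C+\xi r)-(1+\xi)(C+r)=(1-\xi)(C-r)\ge0 .$$

For the $gg$ term,

$$2(C+2\xi r-2\xi^2r^2)-(1+\xi)(C+2r-2r^2)=(1-\xi)\big[C-2r+2(1+2\xi)r^2\big]\ge0,$$

because $1-2r+2r^2>0$.

At every such point, the integrand for mass $M$ is thus at least $(1+\xi)/2$ times that for mass $\gamma_0M$. The region $m_\perp>\gamma_0M$ is the entire phase space of the heavier quark. Integrating over it gives Eq. (14).

## Appendix B: The moments of $S_T$

Longitudinal boosts do not change $S_T$, so we let a partner move along the $x$ axis. Put $u=p_T/M$, so that $\gamma^2=1+u^2$ and the velocity is $k=u/\gamma$. In the rest frame, let the massless decay products have energies $z_iM$ and directions $\mathbf n_i$. Then $\sum z_i=1$ and $\sum z_i\mathbf n_i=0$. This partner contributes

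$$S_1=M\sum_iz_i\,\rho(\mathbf n_i),\qquad\rho(\mathbf n)=\sqrt{(\gamma n_x+u)^2+n_y^2}.\tag{B1}$$

An overline will denote the uniform average over $\mathbf n$.

**Spin independence:** We use a symmetry argument familiar from energy correlators [15]. Averaged over decays, the energy flow $\sum_iz_i\,\delta^2(\mathbf n-\mathbf n_i)$ is a $2\times2$ matrix in the spin space of the parent. Rotational covariance restricts it to the form $(a_0+a_1\,\mathbf n\cdot\boldsymbol\sigma)/4\pi$. Energy conservation gives $a_0=1$, and momentum conservation gives $a_1=0$.

The matrix is therefore proportional to the identity. For any joint spin state of the two narrow partners, it follows that

$$\langle S_1\rangle=\langle S_2\rangle=M\bar\rho,\qquad\langle S_1S_2\rangle=M^2\bar\rho^{\,2}.\tag{B2}$$

**The mean:** A planar vector has length $|\mathbf p|=\frac14\int_0^{2\pi}|p_x\cos\psi+p_y\sin\psi|\,d\psi$. For the vector in Eq. (B1), the projection is $A+D\zeta$, where

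$$A=u\cos\psi,\qquad D=\sqrt{1+A^2}=\gamma\Delta,\qquad\Delta=\sqrt{1-k^2\sin^2\psi}.$$

The variable $\zeta=(\gamma n_x\cos\psi+n_y\sin\psi)/D$ is the component of $\mathbf n$ along a unit vector, so it is uniform on $[-1,1]$. Direct integration gives

$$\overline{|A+D\zeta|}=\frac{D^2+A^2}{2D},\qquad\overline{\zeta\,|A+D\zeta|}=\frac A2-\frac{A^3}{6D^2}.\tag{B3}$$

The first identity yields

$$\bar\rho=\frac\gamma2\big[2E(k)-(1-k^2)K(k)\big]=\frac{\pi\gamma}4\sum_{j\ge0}\binom{1/2}{j}^2k^{2j}\ge\frac{\pi\gamma}4\Big(1+\frac{k^2}4\Big).\tag{B4}$$

Here $E$ and $K$ are the complete elliptic integrals, and the expansion is the classical Gauss–Kummer series. Since $\mu=2\bar\rho$ and $k^2=1-\gamma^{-2}$, this is the first part of Eq. (15). Squaring Eq. (B4) also gives

$$\bar\rho^{\,2}\ge\frac{\pi^2}{16}\Big(\gamma^2+\frac{u^2}2\Big)=\frac{3\pi^2}{32}\Big(\frac23+u^2\Big).\tag{B5}$$

**The variance:** By momentum conservation, we may replace $\rho$ by $\rho-un_x$ in Eq. (B1). The Cauchy–Schwarz inequality with weights $z_i$, followed by the isotropy of the energy flow, gives

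$$\frac{\langle S_1^2\rangle}{M^2}\le\overline{(\rho-un_x)^2}=\frac23+\frac53u^2-2u\,\overline{\rho\,n_x}.\tag{B6}$$

At fixed $\zeta$, the average of $n_x$ is $\zeta\gamma\cos\psi/D$. The second identity in Eq. (B3) then yields

$$\overline{\rho\,n_x}=\frac u6\int_0^{\pi/2}\cos^2\psi\Big(\frac2\Delta+\frac{1-k^2}{\Delta^3}\Big)d\psi=\frac u6\int_0^{\pi/2}\Big(\frac{\cos^2\psi}\Delta+\Delta\Big)d\psi\ge\frac u3 .$$

The second equality is an integration by parts, using $d(\sin\psi/\Delta)=\cos\psi\,d\psi/\Delta^3$. The last step uses $\cos^2\psi/\Delta+\Delta\ge2\cos\psi$.

Equation (B6) now gives $\langle S_1^2\rangle\le M^2(2/3+u^2)$. Together with Eq. (B5), this implies

$$\frac{\langle S_1^2\rangle}{\langle S_1\rangle^2}\le\frac{32}{3\pi^2}.$$

The same holds for $S_2$. By Eq. (B2), $S_1$ and $S_2$ are uncorrelated and have equal means. The relative variance of $S_T=S_1+S_2$ is therefore at most $\frac12\big(\frac{32}{3\pi^2}-1\big)=v$, which completes the proof of Eq. (15). Both bounds in that equation are attained by partners at rest that decay to two massless particles.
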